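\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assum}{Assumption}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\OO}{\mathrm O}
\newcommand{\oo}{\mathrm o}
\newcommand{\I}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\epsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bp}{\mathbf p}
\newcommand{\by}{\mathbf y}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
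\DeclareMathOperator{\supp}{supp}

\title[Orthogonal polynomials under a local law]{Orthogonal polynomials under a local law: Optimal ranges for the Lanczos and conjugate gradient algorithms on sample covariance matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ding and Trogdon compared the orthogonal polynomials of the eigenvector empirical spectral distribution of an $N\times N$ spiked sample covariance matrix with those of its limit, for degrees $n\le N^{\alpha}$ with $\alpha<1/6$. They conjectured that their results hold for every $\alpha<1$. We prove one part of this conjecture and disprove the others.

If the limiting density is supported on one interval, the recurrence coefficients lie within $N^{\oo(1)}(N^{-1/2}+n/N)$ of their limits in the whole conjectured range, and this bound is optimal. On several intervals the same bound holds for the distance to the isospectral torus. There the coefficients converge to those of the limit for $\alpha<1/2$, and can fail to do so for every $\alpha>1/2$. For the polynomials and the conjugate gradient residuals the critical exponent is $1/2$, and for their central limit theorem it is $1/3$. We also identify the Gaussian fluctuations of the coefficients on one interval, for $\alpha<1/2$ in general and, after recentering, for all $\alpha<1$ for unspiked Gaussian samples.
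\end{abstract}
\maketitle

\section{Introduction}

We study how long the orthogonal polynomials of a discrete measure follow those of a nearby continuous measure, when the two are compared through a local law. The motivating example is the eigenvector empirical spectral distribution (VESD)
\begin{equation}\label{vesd}
\nu=\sum_{j=1}^N|\langle\mathbf u_j,\bb\rangle|^2\delta_{\lambda_j}
\end{equation}
of a symmetric matrix $W$, with eigenpairs $(\lambda_j,\mathbf u_j)$, and a unit vector $\bb$. The Jacobi matrix of $\nu$ is the output of the Lanczos algorithm. The values of the orthogonal polynomials at the origin give the residuals of the conjugate gradient algorithm (CGA) for $W\mathbf x=\bb$.

For Wishart matrices the law of this Jacobi matrix is explicit \cite{DE,Sil}. For general entries or general covariance, bounded degrees were treated in \cite{DT22,PT}. Ding and Trogdon \cite{DT} then built a perturbation theory on the Fokas--Its--Kitaev Riemann--Hilbert problem \cite{FIK}. For spiked sample covariance matrices it gives limits and Gaussian fluctuations at degrees $n\le N^\alpha$, $\alpha<1/6$. They conjectured that these results hold for all $\alpha<1$ \cite[Sections 1.3 and 5.3]{DT}. We show that the true exponent depends on the quantity and on the number of intervals in the limiting support.

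Section \ref{s:method} describes the method, Section \ref{s:related} discusses related work, and Section \ref{s:overview} lists the results.

\subsection{Perturbation theory beyond the edge scale}\label{s:method}
A polynomial of degree $n$ resolves distances $n^{-2}$ at a spectral edge, while the extreme eigenvalues are spaced at distance $N^{-2/3}$. For $n\gg N^{1/3}$ the measure $\nu$ is therefore not a small perturbation of its limit, and a better contour cannot repair this. Within distance about $n/N$ of the edges the two families of polynomials are entirely different.

We do not describe the polynomials in these zones. We bound them everywhere else, and show that each zone contributes no more than its length to the recurrence coefficients. The bound uses a Herglotz function built from the Stieltjes transform of $\nu$ and the second branch of the limiting Stieltjes transform. If the polynomials of degree less than $k$ are bounded, the local law forces its argument to be close to $\pi/2$. Its exponential representation then bounds the polynomial of degree $k$. The induction closes because the excluded zones are allowed to grow linearly with $k$.

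This is a quantitative relative of the value distribution argument of Breimesser and Pearson \cite{BP}, which underlies Remling's theorem on reflectionless limits \cite{Rem}. See \cite{ALS,ELS} for related local arguments. Replacing a local parametrix by an a priori bound is also the theme of \cite{Pio}.

\subsection{Related work on Krylov methods and random matrices}\label{s:related}
The restriction $n\ll N^{1/6}$ remains in the later work \cite{ADT}. Chen and Trogdon \cite{CT} use modified moments to prove stability of the Lanczos algorithm, with polynomial losses in the degree. For Wigner matrices, Kwak \cite{Kwak} recently reached degrees of order $N^{1/3}$ and proved convergence to the stochastic Airy operator. We know of no earlier asymptotics for individual coefficients, with general entries, at degrees $N^\alpha$ with $\alpha>1/3$.

For $n$ proportional to $N$, the zeros and the exponential size of discrete orthogonal polynomials are governed by a constrained equilibrium problem \cite{BK,Kui,Rak}. Our counterexample uses a quantitative form of that theory. Central limit theorems (CLTs) for linear statistics of the VESD, with fixed or rescaled test functions, are due to Yang \cite{Yang}; see also \cite[Theorem 4.3]{DT}. We need test functions that oscillate rapidly over the whole spectrum. The covariance kernel is the one found in \cite{Yang}.

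\subsection{An overview of the results}\label{s:overview}
Theorems \ref{t:RH} and \ref{t:torus} are deterministic and assume only a local law. The first extends \cite[Theorem 2.4]{DT}. For the spiked model, Theorems \ref{t:main} and \ref{t:clt} give the following ranges for $n=N^\alpha$. All quantities are centered at their values for the limiting measure, and factors $N^{\oo(1)}$ are omitted.
\begin{center}\smallskip
\begin{tabular}{lccc}
 & error & convergence & CLT\\\hline
Jacobi and Cholesky entries, one interval & $N^{-1/2}+n/N$ & $\alpha<1$ & $\alpha<1/2$\\
Jacobi and Cholesky entries, several intervals & $\sqrt{n/N}+n^2/N$ & $\alpha<1/2$ & $\alpha<1/3$\\
Polynomials and CGA (relative error) & $\sqrt{n/N}+n^2/N$ & $\alpha<1/2$ & $\alpha<1/3$
\end{tabular}\smallskip
\end{center}
Section \ref{s:sharp} shows that the first and third rows are optimal, as is the exponent $1/2$ in the second row. On several intervals, what survives for all $\alpha<1$ is that the Jacobi matrix stays within $N^{-1/2}+n/N$ of the isospectral torus.

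Beyond $N^{1/2}$ a CLT needs a different centering. Theorem \ref{t:gauss} proves one for all $\alpha<1$, for Gaussian samples with general unspiked covariance and one interval. For non-Gaussian entries this recentered CLT remains open. We also do not treat $n\asymp N$.

\smallskip
\noindent{\bf Conventions.} Constants $c,C>0$ depend only on the constants in the assumptions and on parameters declared to be fixed. An event holds with high probability if its probability is $1-\OO(N^{-A})$ for every $A$. We write $\xi\prec\zeta$, or $\xi=\OO_\prec(\zeta)$, if $|\xi|\le N^\eps\zeta$ with high probability for every $\eps>0$, uniformly in all free parameters. For tight sequences, $\xi\simeq\zeta$ means that $\mathbb EF(\xi)-\mathbb EF(\zeta)\to0$ for all bounded continuous $F$. Closed contours are oriented counterclockwise, and $\sigma_3=\operatorname{diag}(1,-1)$ in exponents.

\section{The Riemann--Hilbert problem under a local law}\label{s:RH}

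Let $\nu$ be a finite positive measure with compact support, and let $m_\nu(z)=\int(x-z)^{-1}\nu(\dd x)$. Its monic and orthonormal polynomials are $\pi_k$ and $p_k$, with $xp_k=b_kp_{k+1}+a_kp_k+b_{k-1}p_{k-1}$. Put
\[
u_k(z)=\int\frac{p_k(x)}{x-z}\nu(\dd x)=q_k(z)+m_\nu(z)p_k(z),
\]
where $q_k$ is the polynomial of the second kind. We recall that
\begin{equation}\label{wr}
b_k(p_ku_{k+1}-p_{k+1}u_k)=1,\qquad \cG_k:=p_ku_k=\int\frac{p_k(x)^2}{x-z}\nu(\dd x).
\end{equation}

\begin{assum}\label{a:mu}
Let $E=\bigcup_{j=1}^{g+1}[\mathtt a_j,\mathtt b_j]$ be a disjoint union and $\mu=\rho\,\dd x+\sum_{j=1}^pw_j\delta_{\mathtt c_j}$, where $\rho$ is supported on $E$ and $\mathtt c_j\notin E$. For a constant $\tau>0$:
\begin{enumerate}
\item The points $\mathtt a_j,\mathtt b_j,\mathtt c_j$ lie in $[-1/\tau,1/\tau]$ and are $\tau$-separated, and $0<w_j\le1/\tau$.
\item On $[\mathtt a_j,\mathtt b_j]$ we have $\rho(x)=h_j(x)\sqrt{(\mathtt b_j-x)(x-\mathtt a_j)}$. Within distance $\tau$ of this interval, $h_j$ is analytic and $\tau\le|h_j|\le1/\tau$.
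\end{enumerate}
\end{assum}

The points $\mathtt a_j,\mathtt b_j$ are the edges. Let $d(z)$ be the distance from $z$ to $E$, and $\kappa(z)$ the distance to the nearest edge. Let $\fg\ge0$ be the Green's function of $\mathbb C\setminus E$ with pole at infinity. Put $R(z)=\prod_j\sqrt{(z-\mathtt a_j)(z-\mathtt b_j)}\sim z^{g+1}$ and $\Omega=\{d<\tau_0\}$, where $\tau_0$ is a small constant.

Near $[\mathtt a_j,\mathtt b_j]$ set $S(z)=\pi h_j(z)\sqrt{(z-\mathtt a_j)(z-\mathtt b_j)}$, so that $S(x+\I0)=\I\pi\rho(x)$ and $|S|\asymp\sqrt\kappa$. The functions $A=m_\mu-S$, $S^2$ and $R/S$ are analytic in $\Omega$. The two branches of $m_\mu$ are
\[
m^+=m_\mu=A+S,\qquad m^-=A-S.
\]
In $\Omega\cap\mathbb C_+$ we have $\Im A=\OO(\Im z)$ and $\Im S\ge(c\,d^{-1/2}-C)\Im z$. Hence $\Im m^-<0$ there, if $\tau_0$ is small.

\begin{definition}
The measure $\nu$ is $L$-close to $\mu$ if $\nu-\sum_jw_j\delta_{\mathtt c_j}$ is supported in $\{d\le L^{-2/3}\}$ and $D:=m_\nu-m_\mu$ satisfies
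\begin{equation}\label{close}
|D(z)|^2\le\frac{\sqrt{\kappa(z)}}{L\,d(z)}\qquad\text{for all $z\in\Omega$ with }L\,d(z)\sqrt{\kappa(z)}>1 .
\end{equation}
\end{definition}

The optimal isotropic local laws of random matrix theory have this form, with $L=N^{1-\eps}$. Throughout this section $\mu$ satisfies Assumption \ref{a:mu}, $\nu$ is $L$-close to $\mu$, $L$ is large, and $\ell=\log L$. Unmarked polynomials belong to $\nu$. In $\Omega\setminus E$ define
\begin{equation}\label{vdef}
v_k^\pm=q_k+m^\pm p_k,\qquad\delta=\frac D{2S},\qquad\text{so that}\quad 2Sp_k=v_k^+-v_k^-,\quad u_k=(1+\delta)v_k^+-\delta v_k^- .
\end{equation}
By \eqref{close}, $|\delta|\le C(Ld\sqrt\kappa)^{-1/2}$.

Let $\gamma_n\subset\Omega$ be the union of the ellipses $z=\frac{\mathtt a_j+\mathtt b_j}2+\frac{\mathtt b_j-\mathtt a_j}2\cos(\theta-\I c_0/n)$, $|\theta|\le\pi$, where $c_0$ is a small constant. On $\gamma_n$,
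\begin{equation}\label{ell}
\sqrt\kappa\asymp|\sin\theta|+1/n,\qquad|\dd z|\asymp\sqrt\kappa\,\dd\theta,\qquad d\asymp\sqrt\kappa/n,\qquad\fg\asymp1/n .
\end{equation}
In particular $|D|\le C\sqrt{n/L}$ on the part of $\gamma_n$ where $\kappa\ge Cn/L$.

\subsection{A priori bounds}
All later estimates rest on the following proposition.

\begin{proposition}\label{p:apriori}
Let $L^{1/3}\le n\le L\ell^{-8}$, $\kappa_*=\ell^5n/L$ and $k<2n$.
\begin{enumerate}
\item We have $b_k\asymp1$, and $|v_k^\pm|\le C$ on and inside $\gamma_n$ wherever $\kappa\ge7\kappa_*$.
\item For bounded $z$ on or outside $\gamma_n$ with $\kappa\ge\ell^2\kappa_*$,
\[
|p_k|\le C\kappa^{-1/2}\e^{k\fg+Ck\kappa_*/\sqrt\kappa},\qquad|u_k|\prod_j|z-\mathtt c_j|\le C\min\big\{1,\e^{-k\fg+Ck\kappa_*/\sqrt\kappa}\big\}.
\]
\item For $z$ on or outside $\gamma_n$ with $\kappa=\ell^2\kappa_*$, we have $|\cG_k|\le C\sqrt\kappa/d$.
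\end{enumerate}
\end{proposition}
\begin{proof}See Appendix \ref{A:apriori}.\end{proof}

The measure $\mu$ is $L$-close to itself for every $L$. Hence for $\mu$ the bounds in (2) hold with $\kappa_*=0$, for all $k$ and all bounded $z\notin E$.

For small $r\ge\ell^2\kappa_*$, let $\Gamma_{n,r}$ be the boundary of the union of $\{\kappa<r\}$ and the interior of $\gamma_n$. It consists of circular arcs and of the elliptic arcs $\gamma_{n,r}=\gamma_n\cap\{\kappa\ge r\}$. The two elliptic arcs along an interval are closed up by two vertical chords of length $\OO(\sqrt r/n)=\OO(r)$. Proposition \ref{p:apriori}(1) applies on these chords.

\subsection{Perturbation of the polynomials}
For a sequence $(y_k)$ write $\by_n=(y_n,-b_{n-1}y_{n-1})^T$. Put $\bp_n^\perp=(b_{n-1}p_{n-1},p_n)$ and $Y_n=[\bp_n,\mathbf u_n]$, so that $\det Y_n=1$. Define
\[
\widehat X_n=Y_n(\cdot;\nu)Y_n(\cdot;\mu)^{-1},\qquad X_n=\lambda^{-\sigma_3}\widehat X_n,\qquad\lambda=\|\pi_n(\cdot;\mu)\|_{L^2(\mu)}/\|\pi_n(\cdot;\nu)\|_{L^2(\nu)} .
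\]
Then $X_n=I+X^{(1)}/z+\OO(z^{-2})$ at infinity. Up to conjugation by a constant diagonal matrix, $X_n$ is the matrix $X_n(z;\mu,\nu)$ of \cite{DT}. The first row of $\lambda^{-\sigma_3}Y_n(\nu)=X_nY_n(\mu)$ gives
\begin{equation}\label{readoff}
\begin{gathered}
\pi_n(\nu)=(X_n)_{11}\pi_n(\mu)-(X_n)_{12}\,b_{n-1}(\mu)^2\pi_{n-1}(\mu),\\
\lambda^{-2}=1-X^{(1)}_{12},\qquad\sum_{k<n}\big(a_k(\mu)-a_k(\nu)\big)=X^{(1)}_{11}.
\end{gathered}
\end{equation}

\begin{theorem}\label{t:RH}
For $1\le n\le L^{1/2}\ell^{-7}$ and $z\notin\Omega$,
\[
X_n(z)=I+\OO\Big(\ell^C\,\frac{\sqrt{n/L}+n^2/L}{1+|z|}\Big).
\]
If $n\le L^{1/3}\ell^{-4}$ and $M_n=\bp_n(\cdot;\mu)\bp_n^\perp(\cdot;\mu)$, then
\[
X_n(z)=I+\int\frac{M_n(x)}{x-z}(\nu-\mu)(\dd x)+\OO\Big(\frac{\ell^2n^2/L}{1+|z|}\Big).
\]
\end{theorem}

\begin{proof}
We drop the index $n$ from vectors. By definition,
\begin{equation}\label{split}
\widehat X_n=T+D\,\bp(\nu)\bp^\perp(\mu),\qquad T=[\bp,\mathbf q](\nu)\,[\bp,\mathbf q](\mu)^{-1}=[\bp,\mathbf v^\pm](\nu)\,[\bp,\mathbf v^\pm](\mu)^{-1}.
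\end{equation}
The matrix $T$ is a polynomial, so $\widehat X_n$ is analytic at the $\mathtt c_j$. Apply Proposition \ref{p:apriori} with the parameter $\bar n=\max\{n,\lceil L^{1/3}\rceil\}$. The entries of $\widehat X_n$ are bounded combinations of products $p_iu_j$, and $n\kappa_*\le1$. So $\widehat X_n$ is bounded on $\partial\Omega$, and its value $\lambda^{\sigma_3}$ at infinity satisfies $\lambda\asymp1$.

Suppose first that $n\le L^{1/3}\ell^{-4}$. On $\gamma_n$ we then have $\kappa\ge cn^{-2}\ge\ell^2\kappa_*$. Thus $|p_k|\le C\kappa^{-1/2}$ there, for $k\le n$ and both measures. Put $\tilde\bp=\lambda^{-\sigma_3}\bp(\nu)$. Cauchy's formula gives
\begin{equation}\label{exact}
X_n(z)-I=-\frac1{2\pi\I}\oint_{\gamma_n}\frac{D(s)\,\tilde\bp(s)\bp^\perp(s;\mu)}{s-z}\dd s=\int\frac{\tilde\bp(x)\bp^\perp(x;\mu)}{x-z}(\nu-\mu)(\dd x).
\end{equation}
Since $\oint_{\gamma_n}|D|\kappa^{-1}|\dd s|\le C\ell\sqrt{n/L}$, the first claim follows. Now multiply \eqref{exact} on the right by $\bp(z;\mu)$. By the Christoffel--Darboux formula,
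\[
\tilde\bp(z)-\bp(z;\mu)=-\int\tilde\bp(x)\sum_{k<n}p_k(x;\mu)p_k(z;\mu)\,(\nu-\mu)(\dd x).
\]
On $\gamma_n$ this is $\OO(n\ell\sqrt{n/L}\,\kappa^{-1/2})$. Substituting it in \eqref{exact} proves the second claim.

For larger $n$ we have $\bar n\le2\ell^4n$. Take $r=(\bar n\kappa_*)^2$, so that $\ell^5\kappa_*\le r=\oo(1)$, and apply Cauchy's formula to $\widehat X_n$ on $\Gamma_{\bar n,r}$. On the circular arcs, $\widehat X_n=\OO(r^{-1/2})$ by Proposition \ref{p:apriori}(2). On the elliptic arcs we use \eqref{split} and move the integral of $T$ to the chords, where $T=\OO(r^{-1/2})$. For $\kappa(z)\ge2r$ this gives
\begin{equation}\label{inout}
\lambda^{\sigma_3}+\mathsf A(z)-\frac1{2\pi\I}\int_{\gamma_{\bar n,r}}\frac{D\,\bp(\nu)\bp^\perp(\mu)}{s-z}\dd s=\begin{cases}\widehat X_n(z)&\text{outside }\Gamma_{\bar n,r},\\T(z)&\text{inside }\Gamma_{\bar n,r}.\end{cases}
\end{equation}
Here $\mathsf A$ collects the circles and chords. It is analytic for $\kappa>2r$, with $|\mathsf A|\le C\sqrt r/\kappa$. For $z\notin\Omega$ the integral is $\OO(\ell\sqrt{\bar n/L}/(1+|z|))$. Since $\sqrt r=\ell^5\bar n^2/L$, the proof is complete.
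\end{proof}

Formula \eqref{inout} holds, with the same proof, for every degree up to $\bar n$ whenever $L^{1/3}\le\bar n\le L^{1/2}\ell^{-7}$. The next lemma lets us replace random spikes by deterministic ones.

\begin{lemma}\label{l:atoms}
Suppose that $w_j\ge\tau$, and that $\hat\mu$ is obtained from $\mu$ by changing each $\mathtt c_j$ and $w_j$ by at most a small $\eps$. For the pair $(\mu,\hat\mu)$ we have $X_n=I+\OO(\eps/(1+|z|))$, uniformly in $n$ and in $z$ outside fixed small discs about the $\mathtt c_j$.
\end{lemma}
\begin{proof}
By \eqref{split}, $\widehat X_n$ is analytic outside the discs, and as before $\lambda\asymp1$. Let $F_\mu=\left[\begin{smallmatrix}m_\mu&0\\-1&1/m_\mu\end{smallmatrix}\right]$. The matrix $Y_n(\mu)F_\mu=[-\mathbf q,\bp+\mathbf q/m_\mu]$ has determinant one and is analytic in the discs. Hence $Y_n(\hat\mu)F_{\hat\mu}F_\mu^{-1}Y_n(\mu)^{-1}$ is analytic there. On circles of half the radius, $F_{\hat\mu}F_\mu^{-1}-I$ is lower triangular and $\OO(\eps)$. On these circles the last product therefore differs from $\widehat X_n$ by $\OO(\eps)$ times products $p_iu_j$ and $u_iu_j$, which are bounded. Cauchy's formula finishes the proof.
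\end{proof}

\subsection{Recurrence coefficients up to the resolution of the local law}
The isospectral torus $\mathcal T(E)$ is the set of two-sided Jacobi matrices that have spectrum $E$ and are reflectionless on $E$. For $g=0$ it is the single constant matrix with entries $a_\infty=(\mathtt a_1+\mathtt b_1)/2$ and $b_\infty=(\mathtt b_1-\mathtt a_1)/4$. Fix $K$, and for $k\ge K$ put
\[
\dist_k(\nu)=\min_{J\in\mathcal T(E)}\max_{|j|\le K}\big(|a_{k+j}(\nu)-a_j(J)|+|b_{k+j}(\nu)-b_j(J)|\big).
\]
For $i,j\in\{k,k+1\}$ let $H_{ij}=p_iu_j+p_ju_i$. Let $H^{(l)}_{ij}$ be the coefficient of $z^{-l-1}$ in the expansion of $RH_{ij}$ at infinity.

\begin{theorem}\label{t:torus}
Let $L^{1/3}\le n\le L\ell^{-8}$, $K\le k\le n$ and $r=\ell^7n/L$. Put $\eps_k=\ell^8n/L+\e^{-ck}/\min\{1,w_1,\dots,w_p\}$. For each fixed $l\ge0$,
\begin{equation}\label{string}
H_{ij}^{(l)}=\frac1{2\pi\I}\int_{\gamma_{n,r}}\frac{z^lR}{2S^2}\,v_i^-v_j^-\,D\,\dd z+\OO(\eps_k).
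\end{equation}
Moreover, for a constant $l_0$,
\begin{equation}\label{distbound}
\dist_k(\nu)\le C\max_{l\le l_0}\max_{i,j}|H_{ij}^{(l)}|\le C\big(\sqrt{n/L}+\eps_k\big).
\end{equation}
\end{theorem}

\begin{proof}
By Proposition \ref{p:apriori}(2), $w_s|p_i(\mathtt c_s)|\le C\e^{-ck}$. The residues of $H_{ij}$ at the spikes are thus $\OO(\eps_k)$, and it remains to integrate $z^lRH_{ij}$ over $\Gamma_{n,r}$. By \eqref{wr}, $H_{k,k+1}^2=4\cG_k\cG_{k+1}+b_k^{-2}$. Proposition \ref{p:apriori}(3) then shows that the circular arcs contribute $\OO(\int rd^{-1}|\dd z|)=\OO(\ell r)$.

On the elliptic arcs we use the following consequence of \eqref{vdef}:
\[
SH_{ij}=-\tfrac12(v_i^+v_j^-+v_i^-v_j^+)+\frac{u_iu_j}{1+\delta}+\frac\delta{1+\delta}v_i^-v_j^- .
\]
Multiply it by $z^lR/S$. The first term equals $S^2p_ip_j-(q_i+Ap_i)(q_j+Ap_j)$ and is analytic in $\Omega$. Its integral moves to the chords and is $\OO(r)$. The second term is bounded and analytic between $\Gamma_{n,r}$ and $\partial\Omega$, where $|\delta|\le1/2$. We add the circular arcs at a cost $\OO(r)$ and deform to $\{d=\tau_0/2\}$, where the term is $\OO(\e^{-ck})$. In the third term we drop the factor $(1+\delta)^{-1}$, at a cost $C\int|\delta|^2|\dd z|\le C\ell n/L$. This proves \eqref{string}.

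The integral in \eqref{string} is $\OO(\sqrt{n/L})$ by \eqref{ell}. For $g=0$, expansion at infinity gives
\begin{equation}\label{onecut}
H^{(0)}_{kk}=-2(a_k-a_\infty),\qquad H^{(0)}_{k,k+1}=-2(b_k^2-b_\infty^2)/b_k .
\end{equation}
The first inequality in \eqref{distbound} is proved for all $g$ in Appendix \ref{A:torus}.
\end{proof}

\section{Algorithmic applications: Lanczos, Cholesky and CGA}\label{s:alg}

We use the dictionary of \cite[Section 3 and Appendix B]{DT}. After $n$ steps the Lanczos algorithm returns the $n\times n$ Jacobi matrix $\mathcal J_n(\nu)$ of \eqref{vesd}. Suppose that $W>0$. The diagonal and subdiagonal entries $\alpha_n,\beta_n$ of the Cholesky factor, and the residual $\mathbf r_n$ and error $\mathbf e_n$ of CGA, satisfy
\[
\alpha_n^2=-\frac{\pi_{n+1}(0)}{\pi_n(0)},\quad\beta_n=\frac{b_n}{\alpha_n},\quad\|\mathbf r_n\|_2^2=\frac1{p_n(0)^2},\quad\|\mathbf e_n\|_W^2=\frac{u_n(0)}{p_n(0)},\quad\frac{\|\mathbf r_{n+1}\|_2}{\|\mathbf r_n\|_2}=\frac{\beta_n}{\alpha_n}.
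\]
These formulae define the same quantities for $\mu$. An \emph{output} $Q_n$ is any one of
\[
a_n,\quad\log b_n,\quad\log|\pi_n(z)|,\quad\log\alpha_n,\quad\log\beta_n,\quad\log\|\mathbf r_n\|_2,\quad\log\|\mathbf e_n\|_W .
\]
Here $z$ is real and at distance at least $\tau$ from the convex hull of $\supp\mu$. The last four are considered only if $\supp\mu\subset[\tau,\infty)$.

\begin{corollary}\label{c:out}
For $1\le n\le L^{1/2}\ell^{-8}$ we have $Q_n(\nu)-Q_n(\mu)=\OO(\ell^C(\sqrt{n/L}+n^2/L))$, provided this bound is small. For $n\le L^{1/3}\ell^{-5}$,
\[
Q_n(\nu)-Q_n(\mu)=\int f_Q\,\dd(\nu-\mu)+\OO(\ell^2n^2/L),
\]
where $f_Q$ is the first variation of $Q_n$ at $\mu$. It is analytic in $\Omega$, and $|f_Q|\le C\min\{n^2,1/\kappa\}$ on $\gamma_n\cup E$. In the setting of Lemma \ref{l:atoms}, $Q_n$ changes by $\OO(\eps)$, and $f_Q$ changes by $\OO(\eps/\kappa)$ on $\gamma_n$.
\end{corollary}
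\begin{proof}
For $\mu$, the ratio $b_{n-1}p_{n-1}/p_n$ is bounded away from the convex hull of the support. By \eqref{wr}, $b_{n-1}u_{n-1}/u_n=b_{n-1}p_{n-1}/p_n-1/\cG_n$ is bounded at $0$. Now use \eqref{readoff} and the corresponding formula for $u_n$. They express $Q_n(\nu)-Q_n(\mu)$ through the values of $X_n-I$ and $X_{n+1}-I$ at one point and their coefficients of $1/z$ at infinity. The expression is smooth with bounded derivatives near the origin, and it vanishes there.

Apply Theorem \ref{t:RH} and Lemma \ref{l:atoms}. The function $f_Q$ is a combination of entries of $M_n$ and $M_{n+1}$ with bounded analytic coefficients. Its bounds follow from Proposition \ref{p:apriori}, the maximum principle, and $\bp_n(\hat\mu)=\widehat X_n\bp_n(\mu)$.
\end{proof}

For example, $f_Q=b_np_np_{n+1}-b_{n-1}p_{n-1}p_n$ for $a_n$, and $f_Q=(p_{n+1}^2-p_n^2)/2$ for $\log b_n$, with all quantities taken for $\mu$.

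\section{Case study: The spiked sample covariance model}\label{s:model}

\subsection{The model}
Let $\Sigma_0=\sum_{i=1}^N\sigma_i\mathbf v_i\mathbf v_i^T$ with $\sigma_1\ge\dots\ge\sigma_N$. The deformed Marchenko--Pastur law has Stieltjes transform $m(z)$, the unique solution in $\mathbb C_+$ of
\[
z=f(m),\qquad f(m)=-\frac1m+\frac1M\sum_{i=1}^N\frac1{m+\sigma_i^{-1}},\qquad z\in\mathbb C_+.
\]
Let $\varrho$ be its density on $(0,\infty)$, and let $E$ be the support of $\varrho$. The following hypotheses are those of \cite[Section 4]{DT}, except for the case discussed in Remark \ref{r:orth}.

\begin{assum}\label{a:model}
Let $W=\Sigma^{1/2}XX^T\Sigma^{1/2}$, and let $\bb$ be a deterministic real unit vector.
\begin{enumerate}
\item The matrix $X$ is $N\times M$, with $\tau\le N/M\le1/\tau$ and $|N/M-1|\ge\tau$. The variables $\sqrt MX_{i\alpha}$ are real and iid, with mean zero, variance one and bounded moments of every order.
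\item The $\sigma_i$ lie in $[\tau,1/\tau]$. The edges $\mathtt e$ of $E$ are $\tau$-separated, with $\mathtt e\ge\tau$ and $|m(\mathtt e)+\sigma_i^{-1}|\ge\tau$. For each $\tau'>0$, $\varrho$ is bounded below on $E\cap\{\kappa\ge\tau'\}$.
\item The matrix $\Sigma$ is obtained by replacing a fixed number of the largest $\sigma_i$ by $\tau$-separated spikes $\tilde\sigma_i\in[\tau-1/m(\max E),1/\tau]$. For these indices, $|\langle\bb,\mathbf v_i\rangle|\ge\tau$.
\end{enumerate}
\end{assum}

Let $\nu$ be the VESD \eqref{vesd}. Its deterministic limit $\mu$ is given by
\[
m_\mu(z)=-z^{-1}\bb^T(1+m\Sigma)^{-1}\bb .
\]
With $\ba(z)=-\Sigma^{1/2}(1+m\Sigma)^{-1}\bb$, the density of $\mu$ is $\rho(x)=\varrho(x)\|\ba(x+\I0)\|^2/x$. Its atoms are the points $f(-1/\tilde\sigma_i)$, together with $0$ if $N>M$, and their weights are bounded below.

By \cite[Appendix A]{KY}, on $E$ we have $|1+m\sigma_i|\asymp1$ and $\varrho\asymp|f'(m)|\asymp\sqrt\kappa$, and $|f''(m)|\asymp1$ at the edges. Inverting $z=f(m)$ shows that $\varrho$ and $\rho$ satisfy Assumption \ref{a:mu}(2), and that both branches of $\ba$ are bounded in $\Omega$. So $\mu$ satisfies Assumption \ref{a:mu}, as observed in \cite[Section 4.3]{DT}.

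\subsection{Optimal error bounds}

\begin{theorem}\label{t:main}
Suppose Assumption \ref{a:model} holds, and fix $\eps>0$.
\begin{enumerate}
\item If $E$ is an interval, then for all $n\le N^{1-\eps}$,
\[
|a_n(\nu)-a_n(\mu)|+|b_n(\nu)-b_n(\mu)|\prec N^{-1/2}+n/N .
\]
If $N<M$, the same bound holds for $\alpha_n$, $\beta_n$ and $\|\mathbf r_{n+1}\|_2/\|\mathbf r_n\|_2$.
\item For any number of intervals and $K\le n\le N^{1-\eps}$,
\[
\dist_n(\nu)\prec N^{-1/2}+n/N+\e^{-cn}.
\]
\item For any number of intervals, every output and $1\le n\le N^{1/2-\eps}$,
\[
Q_n(\nu)-Q_n(\mu)\prec\sqrt{n/N}+n^2/N .
\]
\end{enumerate}
\end{theorem}
\begin{proof}See Appendix \ref{C:main}.\end{proof}

\begin{remark}\label{r:orth}
If $\bb$ is orthogonal, or nearly so, to a spike direction, the outlier can still carry a small weight that $\mu$ does not describe. As in \cite[Section 2]{DT}, one then compares with the measure $\hat\mu$ that has density $\rho$ and the outlying atoms of $\nu$. The same proof gives (3) for $\hat\mu$ and every $\bb$. It gives (1), and (2) for $n\ge\log^2N$, on the event that these atoms have weights at least $N^{-C}$.
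\end{remark}

\subsection{Central limit theorems}
When $E$ is an interval, write $x=a_\infty+2b_\infty\cos\theta(x)$ with $\theta\in[0,\pi]$, and put
\[
\zeta_{2k}=a_k(\nu)-a_\infty,\qquad\zeta_{2k+1}=2(b_k(\nu)-b_\infty).
\]

\begin{theorem}\label{t:clt}
Suppose Assumption \ref{a:model} holds, and fix $\eps>0$.
\begin{enumerate}
\item For every output and $N^\eps\le n\le N^{1/3-\eps}$,
\[
\sqrt{M/n}\,\big(Q_n(\nu)-Q_n(\mu)\big)\simeq\mathcal N\Big(0,\frac2n\int_Ef_Q^2\,\frac{\rho^2}\varrho\,\dd x\Big),
\]
and the variance is bounded.
\item Let $E$ be an interval and $N^\eps\le n\le N^{1/2-\eps}$. If the real numbers $t_j$ are dominated by a fixed summable sequence, then
\begin{equation}\label{clt2}
\sqrt M\sum_{j=0}^nt_j\zeta_{2n-j}\simeq\mathcal N\Big(0,\frac1{\pi^2}\int_E\Big|\sum_jt_j\e^{\I j\theta(x)}\Big|^2\frac{\dd x}{\varrho(x)}\Big).
\end{equation}
\end{enumerate}
\end{theorem}
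\begin{proof}See Appendix \ref{C:clt}.\end{proof}

\begin{remark}
The limit in \eqref{clt2} is a stationary Gaussian sequence. It does not depend on $\bb$, on the spikes, or on the distribution of the entries. For $N<M$ it also covers the Cholesky entries. Indeed, the recursion $\alpha_n^2=a_n-b_{n-1}^2/\alpha_{n-1}^2$ is a contraction near its limit. So, up to $\OO_\prec(1/N)$, the deviations of $\alpha_n$ and $\beta_{n-1}$ are sums as in \eqref{clt2} with geometrically decaying $t_j$.
\end{remark}

\begin{theorem}\label{t:gauss}
Suppose Assumption \ref{a:model} holds with Gaussian entries, no spikes, $N<M$ and $E$ an interval. For $N^\eps\le n\le N^{1-\eps}$ there are deterministic $\bar a_n=a_\infty+\OO(n/N)$ and $\bar b_n=b_\infty+\OO(n/N)$ with the following property. If they replace $a_\infty$ and $b_\infty$ in the definition of $\zeta$, then \eqref{clt2} holds for every fixed finite sequence $(t_j)$.
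\end{theorem}
\begin{proof}See Appendix \ref{C:gauss}.\end{proof}

\section{Optimality and counterexamples}\label{s:sharp}

\subsection{Wishart matrices}
Let $\Sigma=I$ and $N<M$, with Gaussian entries. Then $M\alpha_k(\nu)^2$ and $M\beta_k(\nu)^2$ are independent $\chi^2_{M-k}$ and $\chi^2_{N-k-1}$ variables \cite{DE,Sil}, while $\alpha_k(\mu)=1$ and $\beta_k(\mu)^2=N/M$. Let $n\to\infty$ with $n=\oo(N)$.

Since $a_n=\alpha_n^2+\beta_{n-1}^2$, the difference $a_n(\nu)-a_n(\mu)$ has mean $-2n/M$ and variance of order $1/N$. So both terms in Theorem \ref{t:main}(1) are needed, and \eqref{clt2} fails for $n\gg N^{1/2}$.

Next, $\log|\pi_n(0;\nu)/\pi_n(0;\mu)|=\sum_{k<n}\log\alpha_k(\nu)^2$ has mean asymptotic to $-n^2/(2M)$ and variance asymptotic to $2n/M$. For $\log\|\mathbf r_n\|_2^2$ the deviation has mean asymptotic to $-\frac{n^2}2(\frac1N-\frac1M)$ and variance asymptotic to $2n(\frac1N+\frac1M)$. So both terms in Theorem \ref{t:main}(3) are needed. Convergence fails for $n\gg N^{1/2}$, and Theorem \ref{t:clt}(1) fails for $n\gg N^{1/3}$.

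\subsection{Two intervals}
In the Wishart case the Jacobi entries still converge for all $n=\oo(N)$. With a gap in the spectrum even this can be false.

\begin{theorem}\label{t:counter}
There is a Gaussian model satisfying Assumption \ref{a:model}, with two intervals and no spikes, and a constant $c>0$, such that the following holds. For every $\bb$, every $\alpha\in(1/2,1)$ and $n=\lfloor N^\alpha\rfloor$,
\[
\mathbb P\big(\|\mathcal J_n(\nu)-\mathcal J_n(\mu)\|\ge c\big)\to1 .
\]
\end{theorem}
\begin{proof}See Appendix \ref{D}.\end{proof}

Together with Theorem \ref{t:main}(2), this shows that the Jacobi matrix stays near the isospectral torus but drifts along it.

\appendix

\section{Deterministic estimates}

\subsection{Proof of Proposition \ref{p:apriori}}\label{A:apriori}
By \eqref{close}, $\Im m_\nu(x+\I C/L)\asymp1$ on the middle half of each interval. So this middle half has mass at least $c$, and its atoms have mass $\OO(1/L)$. Thus $\supp\nu$ has at least $cL$ points, and all the polynomials below exist.

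\subsubsection*{Step 1: Leaving the real axis}
Let $x$ be an interior point of $E$. In this step $m^\pm$, $S$ and $v_k^\pm$ are continued from $\mathbb C_+$ to a disc $|z-x|\le c_1\kappa(x)$ in $\Omega$, with $c_1\le1/2$. Then $v_k^-(x)=\overline{v_k^+(x)}\ne0$. We denote the common modulus by $|v_k(x)|$ and set
\[
\mathcal K_k(x)=\sum_{j<k}|v_j(x)|^2/|S(x)| .
\]
Variation of parameters in the three-term recurrence gives
\[
v_k^\pm(z)=q_k(x)+m^\pm(z)p_k(x)+(z-x)\sum_{j<k}(q_kp_j-p_kq_j)(x)\,v_j^\pm(z).
\]
Here $q_kp_j-p_kq_j=(v_k^-v_j^+-v_k^+v_j^-)/(2S)$. Also $|p_k(x)|\le|v_k(x)|/|S(x)|$ and $|(m^\pm)'|\le C\kappa^{-1/2}$. Divide by $v_k^\pm(x)$ and apply Gronwall's inequality to get
\begin{equation}\label{gron}
\Big|\frac{v_k^\pm(z)}{v_k^\pm(x)}-1\Big|\le\Big(1+\frac{C|z-x|}{\kappa(x)}\Big)\e^{|z-x|\mathcal K_k(x)}-1 .
\end{equation}

\subsubsection*{Step 2: A Herglotz function}
In $\Omega\cap\mathbb C_+$ define
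\begin{equation}\label{tG}
\widetilde\cG_k=\cG_k-\frac{u_k^2}{m_\nu-m^-}=-\frac{v_k^+v_k^-}{2S}+\frac{\delta\,(v_k^-)^2}{2S(1+\delta)} .
\end{equation}
This is a Schur complement of
\[
\begin{bmatrix}m_\nu-m^-&u_k\\u_k&\cG_k\end{bmatrix}=\int\begin{bmatrix}1&p_k\\p_k&p_k^2\end{bmatrix}\frac{\nu(\dd x)}{x-z}-\begin{bmatrix}m^-&0\\0&0\end{bmatrix}.
\]
The imaginary part of this matrix is positive definite because $\Im m^-<0$. Hence $\Im\widetilde\cG_k>0$. The first formula in \eqref{tG} also shows that $|\widetilde\cG_k|\le C$ for $\Im z\ge\tau_0/4$.

Put $\eta=(nL)^{-1/2}$. Let $[x_1,x_2]\subset[\mathtt a_j,\mathtt b_j]$, and suppose that $|\arg\widetilde\cG_k-\pi/2|\le1/\ell$ on $[x_1,x_2]+\I\eta$. We claim that
\begin{equation}\label{herg}
|\widetilde\cG_k(z+\I\eta)|\le C|z-x_1|^{-1/2}|z-x_2|^{-1/2},\qquad\Re z\in[x_1,x_2],\quad\eta\le\Im z\le\tau_0/4 .
\end{equation}
Let $I=[\mathtt a_j-\tau_0/2,\mathtt b_j+\tau_0/2]$ and $\vartheta(s)=\arg\widetilde\cG_k(s+\I\eta)-\pi/2$. Consider
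\[
\log\big(\widetilde\cG_k(z+\I\eta)/\I\big)-\frac1\pi\int_I\frac{\vartheta(s)}{s-z}\dd s .
\]
Its imaginary part is bounded by $\pi$ and vanishes on $I$. By reflection, its derivative is bounded on $[\mathtt a_j,\mathtt b_j]+\I[0,\tau_0/4]$, so its real part is at most $C$ there. In the real part of the integral term, $[x_1,x_2]$ contributes $\OO(\ell^{-1}\log(1/\eta))=\OO(1)$. On the rest of $I$ we have $|\vartheta|\le\pi/2$, which contributes at most $C-\frac12\log|z-x_1|-\frac12\log|z-x_2|$. This proves \eqref{herg}.

\subsubsection*{Step 3: Induction with moving edges}
Let $\kappa_k=\kappa_*(1+k/n)$ and $E_k=E\cap\{\kappa\ge\kappa_k\}$. We show that, for a large constant $C_0$,
\begin{equation}\label{ind}
\mathcal K_k(x)\le C_0\,n/\sqrt{\kappa(x)},\qquad x\in E_k,\quad k\le2n .
\end{equation}
This is trivial for $k=0$. Suppose it holds for all indices up to $k$. For $x\in E_k$ and $y\in\{\eta,2\eta\}$,
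\[
|\delta(x+\I y)|\le C\ell^{-5/4},\qquad y\,\mathcal K_k(x)\le2C_0\ell^{-5/2},\qquad y/\kappa(x)\le2\ell^{-5}.
\]
For large $L$, \eqref{gron} and \eqref{tG} therefore give
\[
\widetilde\cG_k(x+\I y)=\frac{\I|v_k(x)|^2}{2|S(x)|}\big(1+\OO(\ell^{-5/4})\big).
\]
The case $y=\eta$ verifies the hypothesis of \eqref{herg} on each component of $E_k$. The case $y=2\eta$ then gives
\begin{equation}\label{vk}
|v_k(x)|^2/|S(x)|\le C_1(\kappa(x)-\kappa_k)^{-1/2},\qquad x\in E_k,
\end{equation}
with $C_1$ independent of $C_0$. The same holds for all smaller indices.

Now let $x\in E_{k+1}$. If $\kappa(x)\ge6\kappa_*$, each term of $\mathcal K_{k+1}(x)$ is at most $2C_1\kappa(x)^{-1/2}$. Otherwise
\[
\mathcal K_{k+1}(x)\le C_1\sum_{j\le k}\big(\kappa_*(k+1-j)/n\big)^{-1/2}\le3C_1n/\sqrt{\kappa_*}\le8C_1n/\sqrt{\kappa(x)} .
\]
So \eqref{ind} holds with $C_0=8C_1$.

By \eqref{vk}, $|v_k|\le C$ on $E^-=E\cap\{\kappa\ge6\kappa_*\}$. Then \eqref{gron} and \eqref{ind} extend this bound as claimed in (1). By \eqref{wr}, $b_k|v_k^-v_{k+1}^+-v_k^+v_{k+1}^-|=2|S|$, and $b_k\le C$ because the support is bounded. Hence $b_k\asymp1$, and
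\begin{equation}\label{vlow}
|v_k|\ge c\sqrt\kappa\quad\text{on }E^- .
\end{equation}

\subsubsection*{Step 4: The maximum principle}
In the complement of $E$, the harmonic measure of $\{\kappa\le7\kappa_*\}$ seen from a bounded point $z$ is $\OO(\sqrt{\kappa_*/\kappa(z)})$. To see this, keep only one interval and apply the Joukowski map. The Green's function of $E^-$ is $\OO(\sqrt{\kappa_*})$ on $E\setminus E^-$, so it is at most $\fg+C\kappa_*/\sqrt\kappa$ on bounded sets. The polynomial $p_k^2R^2$ is bounded on $E^-$, and the Bernstein--Walsh inequality gives the bound on $p_k$.

For $j\in\{0,k\}$ consider $\log|u_k\prod_s(z-\mathtt c_s)|+(j+1-p)\fg$ outside $\gamma_n$ and $\{\kappa\le7\kappa_*\}$. This function is subharmonic and bounded above at infinity. On the elliptic arcs it is at most $C$, by \eqref{vdef}. On the circular arcs it is at most $C(\ell+j\sqrt{\kappa_*})$, because $|u_k|\le C/\dist(z,\supp\nu)$. It is therefore at most $C+C(\ell+j\sqrt{\kappa_*})\sqrt{\kappa_*/\kappa}$. This proves (2).

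For (3) let $r=\ell^2\kappa_*$. Let $z_1=x+\I r$, where $x\in E$ is at distance $r$ from the edge in question. By \eqref{tG}, \eqref{herg} and (2), $|\cG_k(z_1)|\le Cr^{-1/2}$. For $z$ as in (3) and $s\in\supp\nu$ we have $|s-z_1|\le C|s-z|\,r/d(z)$. So \eqref{wr} gives $|\cG_k(z)-\cG_k(z_1)|\le C(r/d(z))\Im\cG_k(z_1)$. \qed

\subsection{An analytic phase}
The integrand of \eqref{string} depends on $\nu$ in a way that we cannot compute for large $n$. The next lemma confines it to a small class of functions.

\begin{lemma}\label{l:phase}
In the setting of Proposition \ref{p:apriori}, let $x_0\in E$ and $\kappa_0:=\kappa(x_0)\ge\ell\kappa_*$. There is a function $\varphi$, analytic with $|\varphi|\le L^2$ in the disc $\mathcal B=\{|z-x_0|<c_1\kappa_0/4\}$, such that
\[
v_k^-=\e^{\varphi}\big(1+\OO(\ell\sqrt{n/(L\kappa_0)})\big)\qquad\text{in }\mathcal B\cap\mathbb C_+ .
\]
\end{lemma}
\begin{proof}
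We work in the disc of radius $c_1\kappa_0$. Put $\delta_0=\sqrt{n/(L\kappa_0)}$ and $\eta_1=c\sqrt{\kappa_0}/n$. Choose $c$ so that the right side of \eqref{gron} is at most $1/2$ for $|z-x|\le2\eta_1$. Above the line $\Im z=-\eta_1$ let $\mathcal P$ be the continuation of $v_k^-$ from $\mathbb C_+$, which equals $v_k^+$ in $\mathbb C_-$. Below the line let $\mathcal P=u_k$.

The function $\mathcal P$ has no zeros. In $\mathbb C_+$ this follows from $\widetilde\cG_k\ne0$, in the strip from \eqref{gron}, and below the line from $\cG_k\ne0$. By \eqref{vdef} and \eqref{gron}, its multiplicative jump on the line is $1+\OO(\delta_0)$. The Cauchy integral $\mathcal C$ of the logarithm of the jump is $\OO(\delta_0\log(C/|\Im z+\eta_1|))$. The function $\mathcal P\e^{-\mathcal C}$ is analytic and has no zeros, and we write it as $\e^\varphi$ with $|\Im\varphi(x_0)|\le\pi$.

It remains to bound $\varphi$. We have $|p_k|+|q_k|\le L$ on $E^-$, so the Bernstein--Walsh inequality gives $\log|\mathcal P|\le L$. Since $\mathcal C$ has bounded average, the mean value property gives $\Re\varphi\le CL$ on the disc of radius $c_1\kappa_0/2$. By \eqref{vlow}, $\Re\varphi(x_0)\ge-C\ell$. The Borel--Carath\'eodory inequality completes the proof.
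\end{proof}

\subsection{The isospectral torus: Proof of (\ref{distbound})}\label{A:torus}
Let $\eps$ be the maximum in \eqref{distbound}. We may assume that it is small. Let $\mathsf U,\mathsf V,\mathsf W$ be the polynomial parts of $R\cG_k$, $Rb_kH_{k,k+1}$ and $4Rb_k^2\cG_{k+1}$. They are real and bounded. The polynomials $-\mathsf U$ and $-\mathsf V$ are monic of degrees $g$ and $g+1$, and $\deg\mathsf W\le g$. By \eqref{wr}, $\mathsf V^2-\mathsf U\mathsf W=R^2+\OO(\eps)$.

We use the classical description of $\mathcal T(E)$ \cite[Chapter 8]{Tes}. Its points correspond to the real triples of this form such that $\mathsf V^2-\mathsf U\mathsf W=R^2$ and $\mathsf U$ has one zero in each closed gap of $E$. For such a point, the same three combinations of resolvent entries equal $\mathsf U/R$, $\mathsf V/R$ and $\mathsf W/R$. Since $R^2\ge0$ at every real zero of $\mathsf U$, the torus is open in the real solution set of $\mathsf V^2-\mathsf U\mathsf W=R^2$.

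If $l_0$ is large and $\eps$ is small, our triple is as close to the torus as we wish. Indeed, along a sequence with $l_0\to\infty$ and $\eps\to0$, any limit of $\cG_k$ is a Herglotz function equal to $\mathsf U/R$. The sign of $\mathsf U$ must then alternate from one interval to the next.

Along the torus, the map $(\mathsf U,\mathsf V,\mathsf W)\mapsto\mathsf V^2-\mathsf U\mathsf W$ is a submersion to the monic polynomials of degree $2g+2$. We recall the argument from \cite[Chapter IIIa]{Mum}. The three polynomials have no common zero, because $R^2$ has simple zeros. Given $F$ of degree at most $2g+1$, we can therefore write $F=2\mathsf V\dot{\mathsf V}-\mathsf W\dot{\mathsf U}+\mathsf UF_1$, with $\deg\dot{\mathsf U},\deg\dot{\mathsf V}<g$ and $\deg F_1\le g+1$. Now write $F_1=2t\mathsf V-\dot{\mathsf W}$ with $\deg\dot{\mathsf W}\le g$, and add $t\mathsf U$ to $\dot{\mathsf V}$.

By the implicit function theorem, our triple is within $C\eps$ of the triple of some $J\in\mathcal T(E)$. The constant is uniform by compactness. Up to the factor $-1/b_k$, the Weyl functions of the two halves of the Jacobi matrix are
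\[
\frac{u_{k+1}}{u_k}=\frac{b_kH_{k,k+1}+1}{2b_k\cG_k},\qquad\frac{p_k}{p_{k+1}}=\frac{b_kH_{k,k+1}+1}{2b_k\cG_{k+1}} .
\]
So $b_k$ and their first $2K+3$ moments are within $C\eps$ of those of $J$. Recurrence coefficients are smooth functions of the moments near the torus, and the claim follows. \qed

\section{Oscillatory linear statistics of the VESD}

\subsection{Technical tools}
Let
\[
G(z)=\begin{bmatrix}-\Sigma_0^{-1}&X\\X^T&-z\end{bmatrix}^{-1},\qquad\Pi(z)=\begin{bmatrix}-\Sigma_0(1+m\Sigma_0)^{-1}&0\\0&m\end{bmatrix},\qquad G_{\mathbf x\by}=\mathbf x^TG\by .
\]
Indices $i$ and $\alpha$ refer to the first and second block. We use the following results of Knowles and Yin \cite[Theorems 3.6, 3.7 and 3.12]{KY}. Fix $\eps>0$, and let $z$ be bounded with $\Re z\ge\tau/2$ and $Nd\sqrt\kappa\ge N^\eps$. For deterministic unit vectors, and simultaneously for all such $z$,
\begin{equation}\label{ll}
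(G-\Pi)_{\mathbf x\by}\prec\Big(\frac{\sqrt\kappa}{Nd}\Big)^{1/2},\qquad\frac1M\sum_\alpha G_{\alpha\alpha}-m\prec\frac1{Nd}.
\end{equation}
Moreover, the nonzero eigenvalues of the unspiked matrix satisfy $d\prec N^{-2/3}$, and their number in $(0,x]$ is $M\int_0^x\varrho+\OO_\prec(1)$.

Let $\widetilde G$ and $\widetilde\Pi$ be defined with $\Sigma$ in place of $\Sigma_0$ and with the same $m$. Put $\Xi=\Sigma_0^{-1}-\Sigma^{-1}$, which has bounded rank, and $\tilde\bb=\Sigma^{-1/2}\bb$. Then $z(m_\nu-m_\mu)=(\widetilde G-\widetilde\Pi)_{\tilde\bb\tilde\bb}$ and
\[
\widetilde G=G(I+\Xi G)^{-1},\qquad\widetilde G-\widetilde\Pi=(I+\Pi\Xi)^{-1}(G-\Pi)(I+\Xi G)^{-1}.
\]
Away from the atoms of $\mu$, the matrix $(I+\Xi\Pi)^{-1}=I-\Xi\widetilde\Pi$ is bounded. For such $z$, \eqref{ll} shows that $I+\Xi G$ is invertible with high probability and that
\begin{equation}\label{spike}
m_\nu-m_\mu=z^{-1}(G-\Pi)_{\by\by}+\OO_\prec\Big(\frac{\sqrt\kappa}{Nd}\Big),\qquad\by=\by(z)=(I-\Xi\widetilde\Pi)\tilde\bb,\quad\Pi\by=\ba .
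\end{equation}

In particular, such $z$ are not eigenvalues of $W$. Since $\Sigma\ge\Sigma_0$, there are also none in $(0,\tau/2)$. By interlacing, the number of eigenvalues to the right of $\Omega$ is at most the number of spikes. Now integrate \eqref{spike} against $1$ and $z$ around each outlier location and around $E$. We find that $\nu$ has exactly one atom near each $\mathtt c_j$, with location and weight within $\OO_\prec(N^{-1/2})$ of $\mathtt c_j$ and $w_j$. For an atom at $0$, use the total mass.

Let $\hat\mu$ have these atoms and the density $\rho$. We conclude that, for each fixed $\eps_1>0$,
\begin{equation}\label{hat}
\nu\text{ is $N^{1-\eps_1}$-close to $\hat\mu$ with high probability.}
\end{equation}
Also, $m_{\hat\mu}-m_\mu$ is analytic and $\OO_\prec(N^{-1/2})$ in $\Omega$.

\subsection{Square-root cancellation}
For a function $\phi$ on $\gamma_n$ with $\phi(\bar z)=\overline{\phi(z)}$, put
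\[
Z(\phi)=\frac1{2\pi\I}\oint_{\gamma_n}\phi\,(m_\nu-m_\mu)\dd z,\qquad\cI[h]=\frac1{2\pi\I}\oint_{\gamma_n}\frac{\phi(z)h(z)}z\dd z .
\]
In the rest of this appendix a prime on $\cI,m,\ba,\by,\kappa,d$ refers to a second variable $z'$. Let $\mathsf a_i$ be the entries of $\ba$, and $\mathfrak k_l$ the cumulants of $\sqrt MX_{11}$. Define
\[
\mathcal V(\phi)=\frac1M\,\cI\cI'\Big[2\,\frac{m-m'}{z-z'}(\ba^T\ba')^2+\mathfrak k_4\,mm'\sum_i\mathsf a_i^2\mathsf a_i'^2\Big].
\]

\begin{proposition}\label{p:lin}
Fix $\eps>0$, and let $1\le\omega\le n\le N^{1-\eps}$. Let $\phi$ be deterministic, vanish where $\kappa<N^\eps n/N$, and satisfy $|\phi|\le C\min\{\kappa^{-1},\omega\kappa^{-1/2}\}$. Put $\fs=\sqrt{\omega/N}$ and $\ft=\omega n/N$. Then $Z(\phi)\prec\fs+\ft$. If also $\ft\le N^{-\eps}\fs$ and $\mathcal V(\phi)/\fs^2=\mathsf v+\oo(1)$ with $\mathsf v\ge0$ bounded, then $Z(\phi)/\fs\simeq\mathcal N(0,\mathsf v)$.
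\end{proposition}

\begin{proof}
We use the cumulant method, as in \cite{DT,HKR,Yang}. Put $\Psi=\sqrt{n/N}$ and $\fs_1=N^{-1/2}+\Psi^2\le\fs+\ft$. On the support of $\phi$ the first bound in \eqref{ll} is $\OO(\Psi)$, and $\Psi\le\sqrt\kappa$. By \eqref{ell}, the function $\psi=|\phi|\sqrt\kappa$ satisfies $\psi\le C\omega$, $\int\psi\,\dd\theta\prec1$ and $\int\psi^2\dd\theta\le C\omega$. By \eqref{spike} we may replace $Z(\phi)$ by $Z=\cI[(G-\Pi)_{\by\by}]$. We may also discard the part $|\Im z|<N^{-10}$ of the contour, so that all quantities are deterministically $N^{\OO(1)}$.

\emph{Two-point estimates.} Let $\mathsf k=(||\theta|-|\theta'||+1/n)^{-1}$. From the parametrization of $\gamma_n$,
\[
|z-z'|+d+d'\ge c(\sqrt\kappa+\sqrt{\kappa'})/\mathsf k .
\]
If $|z-z'|\le d/2$, then $|m-m'|\le C|z-z'|/\sqrt\kappa$. In general $|m-m'|\le C(|z-z'|+\sqrt\kappa+\sqrt{\kappa'})$. So $|m-m'|/|z-z'|\le C\mathsf k$ on all of $\gamma_n$. By Schur's test, the bilinear form of $\mathcal V$ satisfies
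\begin{equation}\label{schur}
|\mathcal V(\phi_1,\phi_2)|\le CN^{-1}\log N\,\|\psi_1\|_{L^2(\dd\theta)}\|\psi_2\|_{L^2(\dd\theta)} .
\end{equation}
In particular $\mathcal V\prec\fs^2$. Next use the resolvent identity and \eqref{ll}, with Cauchy's estimate when $|z-z'|\le d/2$:
\begin{equation}\label{two}
\sum_\alpha G_{\alpha\by}(z)G_{\alpha\by'}(z')=\frac{G_{\by\by'}(z)-G_{\by\by'}(z')}{z-z'}=\frac{m-m'}{z-z'}\ba^T\ba'+\OO_\prec\Big(\frac{\Psi\mathsf k}{\sqrt\kappa+\sqrt{\kappa'}}\Big)\prec\mathsf k .
\end{equation}
Hence $B_{i\alpha}=\cI[\mathsf a_iG_{\alpha\by}]$ satisfies $\sum_{i,\alpha}|B_{i\alpha}|^2\prec\omega$, again by Schur's test.

\emph{Derivatives.} Write $\partial=\partial/\partial X_{i\alpha}$, so that $\partial G_{\mathbf x\by}=-G_{\mathbf xi}G_{\alpha\by}-G_{\mathbf x\alpha}G_{i\by}$. Put $\chi_i^2=\oint|\phi||\mathsf a_i|^2|\dd z|$, $\xi_i=\chi_i+\Psi$ and $\mathsf b_i=\cI[m\mathsf a_i^2]$. By \eqref{ll}, the quantities $G_{i\by}-\mathsf a_i$, $G_{\alpha\by}$, $G_{i\alpha}$ and $G_{\alpha\alpha}-m$ are $\OO_\prec(\Psi)$. Therefore, for $k\ge1$,
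\[
\partial^kB_{i\alpha}\prec\chi_i\xi_i,\qquad\partial^kZ\prec\xi_i^2,\qquad\partial Z=-2\cI[G_{\by i}G_{\alpha\by}]\prec\xi_i\Psi,
\]
\[
\partial B_{i\alpha}=-\cI[m\mathsf a_iG_{i\by}]+\OO_\prec(\chi_i\xi_i\Psi)=-\mathsf b_i+\OO_\prec(\chi_i\Psi),\qquad\partial^2Z=2\mathsf b_i+\OO_\prec(\xi_i\Psi).
\]
Since $\sum\chi_i^2\prec1$, the Cauchy--Schwarz inequality gives
\[
\sum_i\chi_i\xi_i\prec N^{1/2}\Psi,\quad\sum_i\chi_i\xi_i^2\prec N^{1/2}\fs_1,\quad\sum_{i,\alpha}|B_{i\alpha}|\xi_i\prec N^{3/2}\fs\Psi,\quad\sum_{i,\alpha}|B_{i\alpha}|\xi_i^2\prec N^{3/2}\fs\fs_1 .
\]
Applying \eqref{ll} to a constant vector gives
\begin{equation}\label{iso}
\textstyle\sum_\alpha G_{\alpha\by}\prec N^{1/2}\Psi .
\end{equation}

\emph{The expansion.} The definitions of $G$ and $\Pi$ give $Z=-\sum_{i,\alpha}X_{i\alpha}B_{i\alpha}-\cI[mG_{\ba\by}]$. Let $F(x)=x^{2q-1}$ or $F(x)=\e^{\I tx/\fs}$. The cumulant expansion (see \cite{HKR} or \cite[Appendix C]{DT}) reads
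\[
\mathbb E\,X_{i\alpha}B_{i\alpha}F(Z)=\sum_{l=1}^{l_*}\frac{\mathfrak k_{l+1}}{l!\,M^{(l+1)/2}}\mathbb E\,\partial^l\big(B_{i\alpha}F(Z)\big)+\OO(N^{-A}),
\]
for any $A$, if $l_*$ is large. For the remainder, note that the bounds above persist, by a resolvent expansion, when $X_{i\alpha}$ is replaced by any number that is $\OO_\prec(N^{-1/2})$. For the exponential, each derivative then gains a fixed power of $N$, since $N^{-k/2}\partial^kZ/\fs\prec\Psi N^{-(k-2)_+/2}$.

Up to constants, the terms of the expansion are $\mathbb E[\mathsf T(k;k_1,\dots,k_j)F^{(j)}(Z)]$, where $k\ge0$, $k_a\ge1$ and
\[
\mathsf T(k;k_1,\dots,k_j)=M^{-(1+k+k_1+\dots+k_j)/2}\sum_{i,\alpha}\partial^kB_{i\alpha}\prod_{a=1}^j\partial^{k_a}Z .
\]

\emph{Terms with $j=0$.} The term $k=1$ combines with $-\cI[mG_{\ba\by}]$ to give
\[
\cI\Big[\Big(\frac1M\sum_\alpha G_{\alpha\alpha}-m\Big)G_{\ba\by}+\frac1M\sum_\alpha G_{\alpha\ba}G_{\alpha\by}\Big]\prec\frac nN\int\frac{\psi\,\dd\theta}{\sqrt\kappa}+\Psi^2\prec\ft .
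\]
For $k=2$ we have $\partial^2B_{i\alpha}=2\cI[m\mathsf a_iG_{ii}G_{\alpha\by}]+\OO_\prec(\chi_i\xi_i\Psi)$, and \eqref{iso} gives $\mathsf T\prec\Psi^2$. For $k\ge3$ we have $\mathsf T\prec N^{-1}\sum\chi_i\xi_i\prec\Psi^2$.

\emph{Terms with $j=1$.} By \eqref{two}, the term $(0;1)$ has the coefficient
\[
\frac2M\cI\cI'\Big[G_{\by'\ba}(z')\sum_\alpha G_{\alpha\by}(z)G_{\alpha\by'}(z')\Big]=\frac2M\cI\cI'\Big[\frac{m-m'}{z-z'}(\ba^T\ba')^2\Big]+\OO_\prec\Big(\frac{\omega^2\Psi}N\Big),
\]
and $\omega^2\Psi/N\le\fs\ft$. The term $(1;2)$ has the coefficient
\[
-\tfrac12\mathfrak k_4\mathsf T(1;2)=\mathfrak k_4M^{-1}\textstyle\sum_i\mathsf b_i^2+\OO_\prec(N^{-1/2}\Psi\fs_1).
\]
These two main terms add up to $\mathcal V$.

In $(0;2)$ and $(1;1)$, the leading parts of $\partial^2Z$ and $\partial B_{i\alpha}$ do not depend on $\alpha$. We sum the other factor over $\alpha$ by \eqref{iso} and obtain
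\[
\mathsf T(0;2)\prec\Psi/N+\fs\Psi^2,\qquad\mathsf T(1;1)\prec N^{-1/2}\Psi\fs_1+\Psi^2\fs_1 .
\]
The remaining terms are bounded directly. We have $\mathsf T(0;k_1)\prec N^{-1/2}\fs\fs_1$ for $k_1\ge3$ and $\mathsf T(2;1)\prec N^{-1/2}\Psi\fs_1$. For $k\ge1$ and $k+k_1\ge4$ we have $\mathsf T(k;k_1)\prec\fs_1/N$. Since $\Psi\ge N^{-1/2}$, all these errors are $\OO_\prec(\ft(\fs+\ft))$.

\emph{Terms with $j\ge2$.} Each factor satisfies $N^{-k_a/2}\partial^{k_a}Z\prec N^{-1/2}\Psi\xi_i$. For every $k\ge0$ we have $N^{-(k+1)/2}\sum_{i,\alpha}|\partial^kB_{i\alpha}|\xi_i^2\prec N\fs\fs_1$. So $\mathsf T\prec\Psi^2\fs^{j-1}\fs_1$.

Altogether,
\[
\mathbb E\,ZF(Z)=\mathcal V\,\mathbb EF'(Z)+\sum_{j=0}^{l_*}\mathbb E\big[\OO_\prec(\ft(\fs+\ft)^j)F^{(j)}(Z)\big]+\OO(N^{2-A}).
\]
For $F(x)=x^{2q-1}$, Young's inequality gives $\mathbb EZ^{2q}\prec(\fs+\ft)^{2q}$, which is the first claim. For the exponential, $\Phi(t)=\mathbb E\e^{\I tZ/\fs}$ satisfies $\Phi'(t)=-t\mathsf v\Phi(t)+\oo(1)$ locally uniformly. This gives the second claim.
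\end{proof}

The bound is uniform over analytic phases, even if they depend on $X$.

\begin{corollary}\label{c:unif}
Let $n\le N^{1-\eps}$, $x_0\in E$ and $\kappa_0=\kappa(x_0)\ge\max\{N^\eps n/N,n^{-2}\}$. Let $\mathcal B$ be as in Lemma \ref{l:phase}, and let $I$ be an arc of $\gamma_n\cap\mathbb C_+$ in the concentric disc of half the radius. If $\phi$ is deterministic and $|\phi|\le C\kappa_0^{-1/2}$, then
\[
\sup_\varphi\Big|\int_I\phi\,\e^\varphi(m_\nu-m_\mu)\dd z\Big|\prec\kappa_0^{1/4}N^{-1/2}+n/N .
\]
The supremum is over all $\varphi$ analytic in $\mathcal B$ with $|\varphi|\le N^3$ in $\mathcal B$ and $\Re\varphi\le C$ on $I$.
\end{corollary}
\begin{proof}
Fix $\eps'>0$, and cut $I$ into $\OO(N^{\eps'})$ arcs of length at most $N^{-\eps'}\kappa_0$. On each arc, $\varphi$ is within $N^{-5}$ of a Taylor polynomial of degree $\lceil10/\eps'\rceil$. After rounding its coefficients, this polynomial belongs to a deterministic set of size $N^{\OO(1/\eps')}$. For each arc and each polynomial that occurs, apply Proposition \ref{p:lin} with $\omega\asymp\kappa_0^{-1/2}$ to the real and imaginary parts of $\omega$ times the integral. A union bound finishes the proof, since $\eps'$ is arbitrary.
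\end{proof}

\subsection{The variance}
\begin{lemma}\label{l:var}
There is a bounded analytic function $\mathsf K$ on $\Omega^2$ such that, for $\phi$ analytic in $\Omega$,
\[
M\mathcal V(\phi)=2\int_E\phi^2\frac{\rho^2}\varrho\dd x+\iint_{E^2}\mathsf K(x,x')\phi(x)\phi(x')\rho(x)\rho(x')\dd x\,\dd x' .
\]
\end{lemma}
\begin{proof}
Split into even and odd parts under the exchange of branches:
\[
(m-m')(\ba^T\ba')^2/(zz')=F_{00}+F_{10}S(z)+F_{01}S(z')+F_{11}S(z)S(z').
\]
The $F_{ab}$ are bounded and analytic on $\Omega^2$, after shrinking $\Omega$. The left side is antisymmetric. So $F_{00}$ and $F_{11}$ are divisible by $z-z'$, and $F_{01}=-F_{10}$ on the diagonal. Taking $z=x+\I0$ and $z'=x-\I0$ gives $F_{10}(x,x)=\rho/\varrho$.

Place the $z$ contour outside the $z'$ contour, and use $\frac1{2\pi\I}\oint hS\,\dd z=-\int_Eh\rho\,\dd x$ for analytic $h$. The terms with $F_{00}$ and $F_{10}$ integrate to zero in $z'$. The residue of the $F_{01}$ term at $z=z'$ gives the single integral. The $F_{11}$ term has the form of the double integral, and so does the fourth cumulant term, by the same splitting.
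\end{proof}

\section{The spiked model: Proofs of Theorems \ref{t:main}--\ref{t:gauss}}

We apply Section \ref{s:RH} to the pair $(\hat\mu,\nu)$ on the event \eqref{hat}. Here $L=N^{1-\eps_1}$, and $\eps_1$ is arbitrarily small compared with $\eps$. We may assume that $\eps<1/10$.

\subsection{Proof of Theorem \ref{t:main}}\label{C:main}
Part (3) follows from Corollary \ref{c:out}, applied to $(\hat\mu,\nu)$ and to $(\mu,\hat\mu)$.

For (2), use \eqref{string} with $k=n$ and the parameter $\bar n=\max\{n,\lceil L^{1/3}\rceil\}$. By symmetry it suffices to treat the upper half of the contour. Cut it into $\OO(\log N)$ arcs as in Corollary \ref{c:unif}. On each arc, Lemma \ref{l:phase} replaces $v_i^-v_j^-$ by a bounded function $\e^\varphi$, at a cost $\OO(\ell\bar n/L)$. Replacing $D=m_\nu-m_{\hat\mu}$ by $m_\nu-m_\mu$ costs $\OO_\prec(\sqrt{\kappa_0/N})$. So the arc contributes
\begin{equation}\label{arc}
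\OO_\prec\big(\kappa_0^{1/4}N^{-1/2}+\bar n/L\big).
\end{equation}
Since $L^{-2/3}\le N^{-1/2}$ and $\eps_1$ is arbitrary, \eqref{distbound} gives (2).

For (1), first apply Theorem \ref{t:torus} to $\mu$ itself and let $L\to\infty$. This shows that $a_n(\mu)-a_\infty$ and $b_n(\mu)-b_\infty$ are $\OO(\e^{-cn})$. The bound on $a_n$ and $b_n$ now follows from (2) for $n\ge\log^2N$, from (3) for $1\le n\le\log^2N$, and from \eqref{spike} for $n=0$. Finally, $\alpha_n^{-2}$ is the last diagonal entry of $\mathcal J_{n+1}^{-1}$. So $|\alpha_n(\nu)-\alpha_n(\mu)|\le C\|\mathcal J_{n+1}(\nu)-\mathcal J_{n+1}(\mu)\|$, and the remaining claims follow. \qed

\subsection{Proof of Theorem \ref{t:clt}}\label{C:clt}
(1) The function $m_{\hat\mu}-m_\mu$ is analytic in $\Omega$. So Corollary \ref{c:out} gives
\[
Q_n(\nu)-Q_n(\mu)=-Z(f_Q)+\OO_\prec(N^{-1/2}+n^2/L).
\]
Apply Proposition \ref{p:lin} with $\omega=n$. In Lemma \ref{l:var}, the bound on $f_Q$ makes the single integral $\OO(n)$ and the double integral $\OO(1)$.

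(2) Let $\bar n=\max\{n,\lceil L^{1/3}\rceil\}+1$, and choose $\eps_1\ll\eps_2\ll\eps$. Let $\gamma'$ be the part of $\gamma_{2\bar n}$ where $\kappa\ge N^{-\eps_2}$. Combine \eqref{string}, \eqref{onecut} and \eqref{arc}, with the parameter $2\bar n$. For $n/3\le k\le n$ and $j\in\{k,k+1\}$ we obtain
\begin{equation}\label{zeta}
\zeta_{j+k}=-\frac1{2\pi\I}\int_{\gamma'}\frac R{4S^2}v_j^-v_k^-D\,\dd z+\OO_\prec(N^{-1/2-c}).
\end{equation}

We next make the test function deterministic. By \eqref{split}, $\mathbf v^-_k(\nu)=T\mathbf v_k^-(\hat\mu)$. Also $\mathbf v_k^-(\hat\mu)=\widehat X_k\mathbf v_k^-(\mu)$, where $\widehat X_k=I+\OO_\prec(N^{-1/2})$ is the matrix of Lemma \ref{l:atoms}. Use \eqref{inout} with the parameter $\bar n$. On $\gamma'$ it gives
\[
T=I+\mathsf A_1+\OO_\prec\big(N^{\eps_2}\sqrt{\bar n/L}\big),
\]
where $\mathsf A_1$ is analytic and at most $N^{-\eps}$ on $\{\kappa>N^{-\eps_2}/2\}$. The $\OO_\prec$ terms contribute $\OO_\prec(N^{\eps_2}\bar n/L)$ to \eqref{zeta}. An analytic function $h$ with $|h|\le1$ can be written as $\e^{\log(2+h)}-2$. So by Corollary \ref{c:unif}, the terms containing $\mathsf A_1$ contribute $\OO_\prec(N^{-1/2-\eps})$. Thus \eqref{zeta} holds with the functions $v^\pm$ of $\mu$, which we use from now on. They are bounded on $\gamma_{2\bar n}$.

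Let $\phi^\pm$ be the linear combination of the functions $-Rv_j^\pm v_k^\pm/(4S^2)$ that corresponds to the sum in \eqref{clt2}. The difference $\phi=\phi^--\phi^+$ is analytic in $\Omega$. Since $v_k^+=u_k(\cdot;\mu)$, the function $\phi^+$ is $\OO(\e^{-cn})$ on $\{d=\tau_0/2\}$. Hence $\oint\phi^-(m_{\hat\mu}-m_\mu)\dd z$ is exponentially small, and its part over $\gamma'$ is $\OO_\prec(N^{-1/2-\eps_2/2})$. It follows that
\[
\sum_jt_j\zeta_{2n-j}=Z(\phi^-\mathbf 1_{\gamma'})+\OO_\prec(N^{-1/2-c}).
\]
We apply Proposition \ref{p:lin} with $\omega=1$. By \eqref{schur} and the same deformation of contours, $\mathcal V(\phi^-\mathbf 1_{\gamma'})=\mathcal V(\phi)+\oo(1/N)$.

The recurrence coefficients of $\mu$ converge exponentially. So on compact subsets of the interior of $E$,
\[
v_k^-(x+\I0)=\mathsf S(x)\e^{\I k\theta}+\OO(\e^{-cn}),
\]
with $\mathsf S$ equicontinuous; this is also the case $g=0$ of \cite[Theorem 2.2]{DT}. The Wronskian identity before \eqref{vlow} gives $|\mathsf S|^2=2\pi\rho/|R|$. Therefore
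\[
\rho\phi=-\frac1\pi\sum_jt_j\sin\big((2n-j)\theta+2\arg\mathsf S\big)+\oo(1)
\]
on such sets, and $\rho\phi$ is bounded on $E$. By the Riemann--Lebesgue lemma, the double integral in Lemma \ref{l:var} tends to zero. The single integral gives the variance in \eqref{clt2}. \qed

\subsection{Proof of Theorem \ref{t:gauss}}\label{C:gauss}
We restart the algorithm shortly before step $n$, and show that the restarted model has almost deterministic edges.

\subsubsection*{Step 1: Restarting}
We extend the bidiagonalization argument of \cite{DE,Sil} to general $\Sigma$. Choose a basis whose first vector is $\bb$, and condition on the first row of $\mathsf Y=\Sigma^{1/2}X$. The other rows are multiples of it plus an independent Gaussian matrix, whose covariance is the Schur complement of $\Sigma_{11}$ in $\Sigma$. A rotation of the columns turns $\mathsf Y$ into $\left[\begin{smallmatrix}\alpha_0&0\\\beta_0\bb_1&\mathsf Y_1\end{smallmatrix}\right]$, with $\mathsf Y_1$ independent of the first column.

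Iterate this. Given the first $k$ steps, $W_k=\mathsf Y_k\mathsf Y_k^T$ is a Gaussian sample covariance matrix with dimensions $N-k$ and $M-k$. Its population covariance is $1-k/M$ times the inverse of a compression of $\Sigma^{-1}$ of codimension $k$. The Cholesky entries of $(W_k,\bb_k)$ are $\alpha_{k+j}$ and $\beta_{k+j}$, $j\ge0$.

Let $f_k,m_k,E_k,R_k$ belong to this model, for $k\le n$. The closed curve $\mathcal O=m(E\pm\I0)$ stays away from $0$ and from $[-1/\sigma_N,-1/\sigma_1]$. By interlacing, $f_k-f_j=\OO(|k-j|/N)$ in a fixed neighborhood of $\mathcal O$. The only critical points of $f$ on $\mathcal O$ are its two real points, and they are nondegenerate. So they persist for $f_k$, and so does the curve joining them on which $f_k$ is real. They lie on either side of all the nonzero poles, so their critical values are the extreme edges \cite[Section 2.2]{KY}. Thus $E_k$ is an interval, Assumption \ref{a:model} holds uniformly in $k$, and the edges of $E_k$ and $E_j$ differ by $\OO(|k-j|/N)$.

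\subsubsection*{Step 2: An equation for the edges}
Let $h=\lfloor N^{\eps/2}\rfloor$ and $h\le j\le n$. Apply Theorem \ref{t:main}(1) to $W_{j-h}$. It shows that the first $h$ Cholesky entries of $W_j$ are within $\OO_\prec(N^{-1/2})$ of the constants $(\sqrt{\max E_j}\pm\sqrt{\min E_j})/2$. Let $z$ be bounded with $d(z)\ge d_0$, for a small constant $d_0$. These entries determine $s(z)=\bb_{j+1}^T(W_{j+1}-z)^{-1}\bb_{j+1}$ up to $\OO(\e^{-ch})$, in a Lipschitz way. Comparing with constant entries, we get
\[
\frac{\det(W_j-z)}{\det(W_{j+1}-z)}=\alpha_j^2-z-z\beta_j^2s(z)=-\tfrac12\big(z-\operatorname{mid}E_j+R_j(z)\big)+\OO_\prec(N^{-1/2}),
\]
where $\operatorname{mid}E_j$ is the midpoint of $E_j$. Take logarithmic derivatives, sum over $j$, and use the averaged law in \eqref{ll}. Each $j<h$ contributes $\OO(1)$ by interlacing. Therefore
\begin{equation}\label{flow}
(M-k)m_k(z)=Mm(z)+\sum_{j<k}R_j(z)^{-1}+\OO_\prec(h+nN^{-1/2}),\qquad k\le n .
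\end{equation}

\subsubsection*{Step 3: Concentration}
Take an independent copy of the whole process, marked by a tilde. Let $\Delta$ be the largest distance between corresponding edges of $E_k$ and $\widetilde E_k$, over $k\le n$. By \eqref{flow}, on $\{d=d_0\}$,
\[
m_k-\widetilde m_k\prec\eps_*:=(n/N)(\Delta+N^{-1/2})+h/N .
\]
Since $f_k(m_k)=z=\widetilde f_k(\widetilde m_k)$, we have $f_k-\widetilde f_k\prec\eps_*$ on the closed curve $m_k(\{d=d_0\})$. This curve passes within $\OO(\sqrt{d_0})$ of the critical points, and $f_k-\widetilde f_k$ is bounded and analytic in a fixed neighborhood of $\mathcal O$. By the two-constants theorem, $f_k-\widetilde f_k\prec\eps_*^{1-\eps'}$ near the critical points, where $\eps'\to0$ as $d_0\to0$.

The edges are local extreme values of $f_k$ and $\widetilde f_k$ on $\mathbb R$, and $\eps_*\ge1/N$. So $\Delta\prec\eps_*$. Since $n/N\le N^{-\eps}$, this gives $\Delta\prec N^{-1/2-\eps}$.

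With probability tending to one, the edges of $E_{n-h}$ are therefore within $\oo(N^{-1/2})$ of their medians. Let $\bar a_n$ be the midpoint and $4\bar b_n$ the length of the interval between these medians. Now apply Theorem \ref{t:clt}(2) conditionally to $W_{n-h}$ at degree $h$. Its variance differs by $\oo(1)$ from the one in \eqref{clt2}. \qed

\section{Drift on two intervals: Proof of Theorem \ref{t:counter}}\label{D}

Let $\Sigma$ have $M/4$ eigenvalues equal to $1$ and $\phi M$ eigenvalues equal to $4$. Here $\phi$ is a small fixed rational number, and $M$ runs through suitable multiples. Then
\[
f(m)=-\frac1m+\frac1{4(m+1)}+\frac\phi{m+1/4}.
\]
Two critical points of $f$ are close to $-2$ and $-2/3$, and they give an interval close to $[1/4,9/4]$. The other two are at distance $\asymp\sqrt\phi$ from $-1/4$, with $|f''|\asymp\phi^{-1/2}$. They give an interval of length $\asymp\sqrt\phi$ near $13/3$. There are no other critical points, and $f$ does not depend on $N$. So Assumption \ref{a:model} holds.

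Near an edge $\mathtt e$ we have $\varrho\sim\varrho_{\mathtt e}\sqrt\kappa$, where $\varrho_{\mathtt e}=\pi^{-1}\sqrt{2/|f''(m(\mathtt e))|}$. The equilibrium density of $E$ is $|x-x_*|/(\pi|R(x)|)$, where $x_*$ is the mean of $x$ in the gap with respect to $\dd x/|R|$. Near $\mathtt e$ this density is asymptotic to $\omega_{\mathtt e}/\sqrt\kappa$ for a constant $\omega_{\mathtt e}$. Put $\mathsf v_{\mathtt e}=2\omega_{\mathtt e}/\varrho_{\mathtt e}$.

Let $E(s)$ be obtained by moving every edge $\mathtt e$ inward by $\mathsf v_{\mathtt e}s$. Let $\omega_s$ and $\fg_s$ be its equilibrium measure and Green's function, and let $\varpi(s)$ be the $\omega_s$-mass of the right interval. We will show that the number of zeros of $\pi_n(\cdot;\nu)$ near that interval is
\begin{equation}\label{count}
n\varpi(0)+\frac{n^2}{2M}\big(\varpi'(0)+\oo(1)\big)\qquad\text{in probability.}
\end{equation}

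\subsubsection*{Step 1: The drift does not vanish}
The differential $(x-x_*)\dd x/R$ has period zero around the gap, and period $2\pi\I\varpi(0)$ around the right interval. Its derivative with respect to $\mathtt e$ is $\big(\frac{\mathtt e-x_*}{2(x-\mathtt e)}+\mathrm{const}\big)\dd x/R$. Riemann's bilinear relation with $\dd x/R$ gives $\partial_{\mathtt e}\varpi=C_E(\mathtt e-x_*)/(R^2)'(\mathtt e)$, where $C_E\ne0$ does not depend on the edge. So $\varpi'(0)$ is a nonzero multiple of
\[
\sum_{\mathtt e}\frac{(\mathtt e-x_*)|\mathtt e-x_*|}{|(R^2)'(\mathtt e)|^{3/2}\varrho_{\mathtt e}} .
\]
As $\phi\to0$, the two terms from the left interval stay bounded. At the edges of the right interval we have $|(R^2)'|\asymp\sqrt\phi$, $\varrho_{\mathtt e}\asymp\phi^{1/4}$ and $\mathtt e-x_*\asymp1/\log(1/\phi)$. These two terms tend to $+\infty$. We fix $\phi$ so that $\varpi'(0)\ne0$.

\subsubsection*{Step 2: Weights and spacings}
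With probability tending to one, all weights of $\nu$ and all eigenvalue spacings exceed $N^{-12}$.

For the weights, a rotation within $\OO(N^{-2})$ of the identity changes the law of $W$ by $\OO(1/N)$ in total variation, by Pinsker's inequality. We may thus take $\bb$ uniform on a spherical cap of radius $N^{-2}$. Then $\mathbb P(|\langle\mathbf u,\bb\rangle|\le N^{-6})=\OO(N^{-3})$ for every unit vector $\mathbf u$.

For the spacings, condition on the eigenvectors and on all but one of the unordered eigenvalues. On $[1/8,8]$, the density of the remaining eigenvalue is the modulus of a polynomial of degree $N-1$, times a function whose logarithm is $\OO(N)$-Lipschitz. Markov's polynomial inequality on intervals of length $1/N$ bounds this density by $CN^3$. A union bound finishes the step.

\subsubsection*{Step 3: Two comparison measures}
Fix a small $\eps>0$, put $t=n/M$, and define
\[
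\varsigma^\pm=M\int_0^t\omega_{(1\pm\eps)s}\,\dd s,\qquad U^\pm=M\int_0^t\fg_{(1\pm\eps)s}\,\dd s\ge0 .
\]
These measures have mass $n$ and density $\OO(N)$. We have $\int\log|z-x|\,\varsigma^\pm(\dd x)=U^\pm(z)+C^\pm$ for constants $C^\pm$. For $v>0$,
\[
\int_0^{\min(t,\kappa/v)}(\kappa-vs)^{-1/2}\dd s\le2\sqrt\kappa/v,
\]
with equality if $\kappa\le vt$. By the choice of $\mathsf v_{\mathtt e}$, for large $N$ we therefore have $\varsigma^+\le M\varrho$ on $E$, and $\varsigma^-\ge M\varrho$ on $E\setminus E'$, where $E'=E((1-\eps)t)$.

We use the following remark twice. Suppose that the counting function of points $x_i$ is within $\OO_\prec(1)$ of the distribution function of $\varsigma^\pm$. Integration by parts then gives, for bounded $z$,
\begin{equation}\label{pot}
\sum_i\log\max\{|z-x_i|,N^{-12}\}=U^\pm(z)+C^\pm+\OO_\prec(1).
\end{equation}
Let $z$ lie in a fixed compact set disjoint from $E$, and put
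\[
K_n(z)=\sum_{k<n}|p_k(z;\nu)|^2=\max_{\deg P<n}|P(z)|^2/\|P\|_{L^2(\nu)}^2 .
\]

For an upper bound, take $n$ quantiles of $\varsigma^+$, spaced by unit mass. To a quantile $y$ assign the eigenvalue with index $\lceil M\int_0^y\varrho\rceil$ in increasing order. These indices are distinct because $\varsigma^+\le M\varrho$. By rigidity, \eqref{pot} applies to the chosen eigenvalues. By Step 2 and $U^+\ge0$, their Lagrange basis polynomials are at most $\exp(U^+(z)+\OO_\prec(1))$ at $z$. Also $|P|\le N^6\|P\|_{L^2(\nu)}$ at every eigenvalue. Hence $\frac12\log K_n\le U^++\OO_\prec(1)$ on the event of Step 2.

For a lower bound, let $P$ be monic. Take as its zeros all eigenvalues outside $E'$ and the quantiles of the positive measure $\varsigma^--M\varrho\mathbf 1_{E\setminus E'}$. Omit $\OO_\prec(1)$ of the quantiles, so that $\deg P<n$. Since $U^-=0$ on $E'$, \eqref{pot} gives $\log\|P\|_{L^2(\nu)}\le C^-+\OO_\prec(1)$. Hence $\frac12\log K_n\ge U^--\OO_\prec(1)$.

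Now $U^\pm=M\int_0^t\fg_s\dd s+\OO(\eps n^2/N)$, and $n^2/N$ is a positive power of $N$. As $\eps$ is arbitrary,
\begin{equation}\label{Kn}
\tfrac12\log K_n(z)=M\int_0^t\fg_s(z)\dd s+\oo(n^2/N)
\end{equation}
in probability, uniformly on the compact set.

\subsubsection*{Step 4: Counting zeros}
Let $\mathbf f_n$ be the last basis vector. Then $K_n(z)=|b_{n-1}p_n(z)|^2\|(\mathcal J_n-z)^{-1}\mathbf f_n\|^2$. So $\log|b_{n-1}p_n|$ and $\frac12\log K_n$ differ by at most $C+|\log|\Im z||$ on bounded sets.

Take $\chi\in C_c^\infty(\mathbb C)$ equal to $1$ near the right interval and to $0$ near the left one. The sum of $\chi$ over the zeros of $p_n$ is $\frac1{2\pi}\int\Delta\chi\log|p_n|$. At most one zero lies outside these two neighborhoods. Thus \eqref{Kn} gives \eqref{count}.

For $\mu$, Proposition \ref{p:apriori} and \eqref{wr} give $\frac12\log K_n=n\fg+\OO(1)$. So the corresponding count is $n\varpi(0)+\OO(1)$. By Step 1, the difference of the two counts is unbounded in probability.

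These zeros are the eigenvalues of $\mathcal J_n(\nu)$ and $\mathcal J_n(\mu)$, and $\mathcal J_n(\mu)$ has at most one eigenvalue in the gap. If $\|\mathcal J_n(\nu)-\mathcal J_n(\mu)\|$ were less than a quarter of the length of the gap, Weyl's inequality would force the two counts to differ by at most two. \qed

\end{document}
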